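# Compactons as exact ground states of nonlinear sawtooth lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-site compactons of the discrete nonlinear Schrödinger equation on a sawtooth lattice, whose stability has so far been examined numerically. For defocusing cubic nonlinearity and every coupling ratio $J>\sqrt2$, we prove that the compacton is the global minimizer of the energy at its power, unique up to translations and a phase. The excess energy of any state of that power bounds its squared distance from a compacton, which gives nonlinear stability for all times. For general defocusing nonlinearities, including power-law and saturable ones, we obtain a sharp stability criterion in closed form. For focusing cubic nonlinearity, we show that the optimal size-independent threshold for spectral stability is $J^2=(1+\sqrt5)/2$.

## I. Introduction

Destructive interference allows some lattices to carry modes that vanish outside a few sites [1]. These modes may survive an on-site nonlinearity, and one then wants to know whether they are stable. A stronger question is whether they are ground states, that is, whether they have the lowest energy among all states of equal power. Variational methods show that lattice ground states exist [2], but do not normally determine their shape. For the Kagome lattice, numerical comparison of solution families indicates a compact ground state at small power [3].

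Johansson, Naether and Vicencio [4] found that the sawtooth chain has exact three-site compactons for a whole range of coupling ratios $J$, each at a specific power. Their numerical analysis, typically on rings of 40 sites, gave linear stability of the cubic compacton for $J>\sqrt2$ (defocusing) and for $1.27\lesssim J<\sqrt2$ (focusing). They also suggested that defocusing compactons may be ground states.

Danieli, Maluckov and Flach [5] later showed that a linear compact mode continues at fixed couplings only if its excited sites have equal intensity, and studied such modes perturbatively and numerically. The closest rigorous work is that of Shi, Parker, Kevrekidis and Weinstein [6]. They obtained a sharp stability criterion for equal-intensity compactons with defocusing power-law nonlinearity, assuming a flat band at the edge of the spectrum. Their criterion is local in phase space, and they leave the focusing case open. The compactons of Ref. [4] lie outside this theory: their intensities are unequal, and the lattice has no flat band when $J\ne\sqrt2$.

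Our main purpose is to prove that the defocusing cubic compacton is the global ground state for every $J>\sqrt2$. To our knowledge, this has not been shown for any such $J$. In Sec. II we introduce the model and derive the stability criterion for general defocusing nonlinearities. Section III A contains the ground-state proof, ending in the main result (22). In Sec. III B we identify the number 1.27 as the square root of the golden ratio. Section IV treats power-law and saturable nonlinearities, Sec. V adds on-site energies, and Sec. VI concludes.

## II. Model and general stability conditions

A state $u$ consists of line amplitudes $b_j$ and tip amplitudes $c_j$. Triangle $j$ contains $b_j,c_j,b_{j+1}$. The line coupling is 1, the tip coupling is $J>0$, and we write $s=J^2$. The equation of motion is

$$i\dot u_n+(Ku)_n+\gamma f(|u_n|^2)u_n=0, \tag{1}$$

where $Ku$ equals $b_{j-1}+b_{j+1}+J(c_{j-1}+c_j)$ on line site $j$ and $J(b_j+b_{j+1})$ on tip $j$. The lattice is either the infinite chain, with $u\in\ell^2$, or a ring of at least five triangles. We assume that $f'$ is continuous and positive for $x>0$, and that $f(x)$ and $xf'(x)$ vanish as $x\to0$.

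The power $P=\|u\|^2$ and the energy $H=\langle u,Ku\rangle+\gamma\sum_nF(|u_n|^2)$, with $F(x)=\int_0^xf$, are conserved. As in Tasaki's construction of flat bands [7], we complete a square on each triangle:

$$\langle u,Ku\rangle=\sum_j\left(|q_j|^2-2|b_j|^2-s|c_j|^2\right),\qquad q_j=b_j+b_{j+1}+Jc_j. \tag{2}$$

The compacton $a$ of Ref. [4] has $(c_{-1},b_0,c_0)=A(-1/J,1,-1/J)$ with $A>0$ and vanishes elsewhere, so all its $q_j$ are zero. Then $ae^{i\lambda t}$ solves (1) when

$$\lambda=-2-\nu_l=-s-\nu_t,\qquad \nu_l=-\gamma f(A^2),\quad \nu_t=-\gamma f(A^2/s). \tag{3}$$

Linearizing with $u=(a+\xi+i\zeta)e^{i\lambda t}$ gives $\dot\xi=-L_-\zeta$ and $\dot\zeta=L_+\xi$. By (2) and (3), for any vector $v=(b,c)$,

$$\begin{aligned}
\langle v,L_-v\rangle&=\sum_j|q_j|^2+\nu_l\sum_{j\ne0}|b_j|^2+\nu_t\sum_{j\ne-1,0}|c_j|^2,\\
\langle v,L_+v\rangle&=\langle v,L_-v\rangle-\eta_l|b_0|^2-\eta_t\left(|c_{-1}|^2+|c_0|^2\right).
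\end{aligned} \tag{4}$$

Here $\eta_l$ and $\eta_t$ are the values of $-2\gamma xf'(x)$ at $x=A^2$ and $x=A^2/s$.

Consider now the infinite chain with $\gamma<0$. Then $L_-$ is uniformly positive on $a^\perp$, and stability is decided by $L_+$ on $a^\perp$. As in Ref. [6], compact support makes this a finite-dimensional problem. We reduce it by minimizing over the empty sites.

Let $Xb_1^2$ be the minimum of $\sum_{j\ge1}(q_j^2+\nu_lb_j^2+\nu_tc_j^2)$ at fixed real $b_1$. The minimum of $\sum w_ix_i^2$ at fixed $\sum x_i=z$ is $z^2/\sum w_i^{-1}$. Applying this to $b_1=q_1-Jc_1-b_2$ gives $X=\nu_l+(1+s/\nu_t+1/X)^{-1}$. We solve for $X$ and define $\chi$ by

$$X=\tfrac12\left(\nu_l+\sqrt{\nu_l^2+4\nu_l\nu_t/|\lambda|}\right),\qquad \chi=\frac{X}{1+X}. \tag{5}$$

Minimizing also over $b_{\pm1}$ reduces $L_+$ to

$$\chi\left[(b_0+Jc_{-1})^2+(b_0+Jc_0)^2\right]-\eta_lb_0^2-\eta_t(c_{-1}^2+c_0^2). \tag{6}$$

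The three-site vectors orthogonal to $a$ are spanned by $(1,0,-1)$ and $(J,2,J)$, which decouple by parity. The form (6) is positive on both exactly when

$$\chi>\max\left\{\frac{\eta_t}{s},\ \frac{2\eta_l+s\eta_t}{(s+2)^2}\right\}. \tag{7}$$

If (7) holds, the usual energy argument [8] applies. At fixed power and near the circle $\{e^{i\phi}a\}$, the difference $H-H(a)$ is at least a constant times the squared distance from that circle. Rescaling a nearby solution to power $P(a)$ changes its energy by $O(|P-P(a)|)$, uniformly in time. The solution therefore stays near the circle forever, which is orbital stability.

If (7) is strictly reversed, $L_-^{1/2}L_+L_-^{1/2}$ takes negative values on $a^\perp$, while its essential spectrum is positive. It then has an eigenvalue $-g^2<0$, which gives a perturbation growing as $e^{gt}$.

Thus *a defocusing compacton on the infinite chain is orbitally stable if (7) holds, and linearly unstable if the opposite strict inequality holds.*

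## III. Cubic nonlinearity

We take $f(x)=x$ and scale to $\gamma=\pm1$. By (3), the compacton intensities are $(y,sy,y)$, where $y=|s-2|/|s-1|$.

### A. Ground states for defocusing nonlinearity

Let $\gamma=-1$ and $\mu=s-2>0$. The compacton has

$$P_c=(s+2)y,\qquad H_c=-sP_c+\tfrac12\kappa P_c^2,\qquad
\kappa=\frac{s^2-2s-2}{(s+2)^2}=1-\frac{6(\mu+3)}{(\mu+4)^2}.$$

We use the coordinates $b_j$ and $r_j=-q_j/\sqrt\mu$, in which a compacton has a single nonzero entry. Put $B=\sum|b_j|^2$, $R=\sum|r_j|^2$ and $M=B+R$. The ratio $M/P$ lies between two positive constants depending only on $J$, and (2) gives $\langle u,Ku\rangle=\mu M-sP$. Hence the quartic form

$$\mathcal F(u)=s^2\left[\frac{2(s-1)}{s+2}PM-\kappa P^2-\sum_n|u_n|^4\right] \tag{8}$$

equals $2s^2(H-H_c)$ whenever $P=P_c$. We first prove that all real $u$ satisfy

$$\mathcal F\ge\delta\Big(M^2-\sum_jb_j^4\Big). \tag{9}$$

Throughout, $\delta$ denotes a positive constant that depends only on $J$ and may change from line to line.

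On triangle $j$ we use the following notation, often omitting the index:

$$\begin{gathered}
\ell=b_j+b_{j+1},\quad d=b_j-b_{j+1},\quad p=b_jb_{j+1},\quad \beta=b_j^2+b_{j+1}^2,\\
h=r_j/\sqrt\mu,\qquad \tau=-Jc_j=\ell+\mu h.
\end{gathered}$$

Then $sP=sB+\sum\tau_j^2$ and $s^2\sum u_n^4=s^2\sum b_j^4+\sum\tau_j^4$. For any number $Z$,

$$\frac{2s^2(s-1)}{s+2}PZ-\kappa s^2P^2=\kappa(s+2)^2Z^2+2sPZ-\kappa\left[sP-(s+2)Z\right]^2. \tag{10}$$

#### 1. The range $2<s\le1+\sqrt3$

Here $\kappa\le0$. We use (10) with $Z=B$, drop its last term, and use $B\sum\tau_j^2\ge\sum\beta_j\tau_j^2$. This gives

$$\mathcal F\ge\frac{2s^2(s-1)}{s+2}PR+2(s^2-2)\sum_{i<j}b_i^2b_j^2+\sum_j\left[2p_j^2-(\tau_j^2-\beta_j)^2\right]. \tag{11}$$

Now $\tau^2-\beta=2p+\mu h(\tau+\ell)$, and $(\tau+\ell)^2\le(1+2/s)(\tau^2+s\beta)\le(s+2)P$. The Cauchy–Schwarz inequality therefore yields

$$(\tau^2-\beta)^2\le\rho\left[2(s^2-1)p^2+\frac{2s^2(s-1)}{s+2}Pr^2\right],$$

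where

$$\rho=\frac{2}{s^2-1}+\frac{(s-2)(s+2)^2}{2s^2(s-1)}=1-\frac{8-s(3-s)(s^2-4)}{2s^2(s^2-1)}.$$

For $2<s\le3$ we have $(3-s)(s-2)\le1/4$ and $s(s+2)\le15$, so $\rho<1$. Hence (11) gives $\mathcal F\ge\delta(MR+\sum_{i<j}b_i^2b_j^2)$, which implies (9).

#### 2. The range $s>1+\sqrt3$: reduction to one triangle

Now $\kappa>0$. Assign the coordinates $b_j,r_j,b_{j+1}$ to triangle $j$, and put $m_j=\beta_j+r_j^2$. Call two coordinates $x,x'$ *separated* if no triangle contains both. Let $\sum'$ run over unordered separated pairs, and let $k\in\{0,1,2\}$ count the $b$'s in a pair.

Define

$$U=h(\ell-2h),\qquad V=hd,\qquad Y=p-h^2,\qquad T=U-2Y,$$

and $w=\tau^2-\beta-(s+2)r^2=2(p+\mu U)$. Then $sP-(s+2)M=\sum w_j$. Using (10) with $Z=M$ and sorting the products by triangles, we obtain

$$\begin{aligned}
\mathcal F={}&\sum_j(S_j+2p_j^2)+{\sum}'\left[2\kappa(s+2)^2+2sk\right]x^2x'^2\\
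&+2\sum_j\tau_j^2(M-m_j)-\kappa\Big(\sum_jw_j\Big)^2,
\end{aligned} \tag{12}$$

where $S$ is defined by

$$S+2p^2=\kappa(s+2)^2m^2+2(s\beta+\tau^2)m-\tau^4-(s^2-1)(b_j^4+b_{j+1}^4).$$

Expanding in $b_j,b_{j+1},h$ gives the identity on which the proof rests:

$$S=\mu^2(\mu-1)U^2+2\mu^2Y^2+2\mu T^2+\mu^2(\mu+3)V^2. \tag{13}$$

It remains to control the last term of (12). The weights $n_j=\beta_j/2+r_j^2$ sum to $M$, so

$$\Big(\sum_jw_j\Big)^2\le\sum_j\frac{m_jw_j^2}{n_j}+\sum_j(M-m_j)\frac{w_j^2}{n_j}. \tag{14}$$

Triangles with $n_j=0$ have $w_j=0$ and are omitted. Writing $w/2=b_j(b_{j+1}+\mu h)+\mu h(b_{j+1}-2h)$, we find

$$w^2\le4\left(\tfrac12b_j^2+r^2\right)\left[2(b_{j+1}+\mu h)^2+\mu(b_{j+1}-2h)^2\right]\le n\left(4sb_{j+1}^2+8sr^2\right).$$

The same bound holds with $b_j$ in place of $b_{j+1}$.

The factor $M-m_j$ is the sum of $x^2$ over coordinates outside triangle $j$. Each such $x$ is separated from $r_j$ and from at least one of $b_j,b_{j+1}$, and we use the version of the bound containing that one. Since each $b$ belongs to two triangles, the second sum in (14) is at most $16s\sum'x^2x'^2$. Using $(s+2)^2-8s=\mu^2$, we arrive at

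$$\mathcal F\ge\mathcal R+\sum_j\left[S+2p^2-4\kappa(1+\theta)(p+\mu U)^2\right]_j, \tag{15}$$

where $\theta=m/n-1=\beta/(\beta+2r^2)\in[0,1]$ and

$$\mathcal R={\sum}'(2\kappa\mu^2+2sk)\,x^2x'^2+2\sum_j\tau_j^2(M-m_j).$$

We next transfer part of $\mathcal R$ to the triangles. Applying Cauchy–Schwarz to $b_{j+1}=\tau_{j+1}-\sqrt\mu\,r_{j+1}-b_{j+2}$ gives

$$\begin{aligned}
b_j^2b_{j+1}^2&\le\Big(1-\frac1{2s}\Big)\,b_j^2\left[2\tau_{j+1}^2+2sr_{j+1}^2+2sb_{j+2}^2\right],\\
\kappa r_j^2b_{j+1}^2&\le\Big(\frac\kappa2+\frac1\mu+\frac1{2\mu^2}\Big)\,r_j^2\left[2\tau_{j+1}^2+\kappa\mu^2r_{j+1}^2+2\kappa\mu^2b_{j+2}^2\right].
\end{aligned}$$

The second prefactor is below 1 for $\mu\ge2$, because then $1-\kappa>1/\mu^2$. Sum the expressions $b_j^2[\cdots]$ and $r_j^2[\cdots]$, together with their mirror images, over $j$. No term is used with a larger coefficient than it has in $\mathcal R$. Hence

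$$(1-\delta)\mathcal R\ge\sum_j(2p_j^2+\varepsilon\kappa\beta_jr_j^2), \tag{16}$$

where $\varepsilon=0$ for $\mu<2$ and $\varepsilon=1$ for $\mu\ge2$.

#### 3. The inequality on one triangle

We now show that

$$4\kappa(1+\theta)(p+\mu U)^2\le(1-\delta)\Lambda,\qquad \Lambda=S+4p^2+\varepsilon\kappa\beta r^2. \tag{17}$$

The definitions give $\ell U=dV-2hT$ and $dU=(\ell-2h)V$. Therefore

$$\ell^2U^2\le(d^2+4r^2)(V^2+T^2/\mu),\qquad d^2U^2\le(\ell^2+4r^2)(1+1/\mu)V^2.$$

Since $\theta=(\ell^2+d^2)/(\ell^2+d^2+4r^2)$, adding these gives

$$\theta\mu^2U^2\le\mu T^2+\mu(2\mu+1)V^2. \tag{18}$$

Also, $U=T+2Y$ implies $\mu T^2+2\mu^2Y^2\ge\mu^2U^2/(\mu+2)$. By (13),

$$S\ge\alpha\mu^2U^2+\mu T^2+\mu^2(\mu+3)V^2,\qquad \alpha=\frac{\mu^2+\mu-1}{\mu+2}>0. \tag{19}$$

Suppose first that $\sqrt3-1<\mu<2$. Then $2\mu+1\le\mu(\mu+3)$, so (18) and (19) give $\Lambda\ge4p^2+(\alpha+\theta)\mu^2U^2$. In this range $6\kappa<1$. We also have $6\kappa<\alpha$, because

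$$(\mu+2)(\mu+4)^2(\alpha-6\kappa)=\mu^4+\mu^2(3\mu-1)+4(2-\mu)>0.$$

Thus $\alpha+\theta\ge6\kappa(1+\theta)$. By Cauchy–Schwarz, the left side of (17) is at most

$$4\kappa(1+\theta)\left(\frac14+\frac1{\alpha+\theta}\right)\Lambda\le\left(2\kappa+\frac23\right)\Lambda,$$

and $2\kappa+2/3<1$.

Suppose next that $\mu\ge2$. Then $2(2\mu+1)\le\mu(\mu+3)$, so twice (18) can be used in (13). Moreover, $\beta r^2\ge2\mu p(p-Y)$ and $2\mu^2Y^2-2\kappa\mu pY\ge-\kappa^2p^2/2$. Together these give

$$\Lambda\ge\Pi p^2+(\mu-1+2\theta)\mu^2U^2,\qquad \Pi=4+2\kappa\mu-\tfrac12\kappa^2. \tag{20}$$

The identities

$$\begin{aligned}
(\mu+4)^2(\mu-1-6\kappa)&=(\mu+1)(\mu^2-4),\\
(\mu+4)^2(\mu+1-14\kappa)&=(\mu-4)^2(\mu+3)+4(\mu-1)
\end{aligned}$$

show that $\mu-1\ge6\kappa$ and $\mu+1\ge14\kappa$. The second bound implies

$$\Pi\ge4-2\kappa+\tfrac{55}2\kappa^2\ge(2\sqrt{110}-2)\kappa>\tfrac{56}3\kappa.$$

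The left side of (17) and the lower bound in (20) are both affine in $\theta$, so it suffices to compare them at $\theta=0$ and $\theta=1$. By Cauchy–Schwarz, their ratios there are at most

$$\frac{4\kappa}{\Pi}+\frac{4\kappa}{\mu-1}<\frac3{14}+\frac23<1
\qquad\text{and}\qquad
\frac{8\kappa}{\Pi}+\frac{8\kappa}{\mu+1}<\frac37+\frac47=1.$$

This proves (17).

Combining (15)–(17) gives $\mathcal F\ge\delta(\mathcal R+\sum\Lambda_j)$. By (19), $\Lambda$ controls $p^2,U^2,T^2,V^2$, and hence $Y^2$. Since $h^2=p-Y$ and $\beta h^2=V^2+2ph^2$, it also controls $r^4$ and $\beta r^2$. All remaining terms of $M^2-\sum b_j^4$ are separated pairs, which $\mathcal R$ controls. This completes the proof of (9).

#### 4. Complex states

For real $u$, (9) implies $\mathcal F/P\ge\delta(M-\max_jb_j^2)$. Now let $u=v+iv'$ with $v,v'$ real. Both $P$ and $M$ are additive in this decomposition, while

$$\frac{(v_n^2+v_n'^2)^2}{P(v)+P(v')}\le\frac{v_n^4}{P(v)}+\frac{v_n'^4}{P(v')},$$

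where a vanishing part is omitted. So $\mathcal F/P$ is at least the sum of its values on $v$ and $v'$, and

$$\mathcal F/P\ge\delta D,\qquad D=M-\max_j(\operatorname{Re}b_j)^2-\max_j(\operatorname{Im}b_j)^2. \tag{21}$$

Translate and rotate $u$ so that $b_0$ is a line amplitude of largest modulus and has phase $\pi/4$. If both maxima in (21) occur at $j=0$, then $D=M-|b_0|^2$. Otherwise $D\ge|b_0|^2/2$, and also $D\ge M-2|b_0|^2$. In either case,

$$3D\ge M-|b_0|^2=M(u-b_0a/A)\ge\delta\|u-b_0a/A\|^2.$$

When $\|u\|=\|a\|$, the distance from $u$ to the circle $\{e^{i\phi}a\}$ is at most twice this last norm.

We have reached the main result. Let $a^{(j)}$ denote the compacton centered on line site $j$. *For every $J>\sqrt2$ there is a $\delta>0$, independent of the lattice size, such that every state of power $P_c$ satisfies*

$$\boxed{\,H(u)-H_c\ \ge\ \delta\,\min_{j,\phi}\big\|u-e^{i\phi}a^{(j)}\big\|^2.\,} \tag{22}$$

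*The compactons are therefore the only ground states at this power, and each is orbitally stable.* The last assertion follows from the energy argument of Sec. II.

By homogeneity, $\mathcal F\ge0$ is a sharp inequality of Gagliardo–Nirenberg type,

$$\sum_n|u_n|^4+\kappa\|u\|^4\le\frac{2(J^2-1)}{J^4-4}\,\|u\|^2\,\langle u,(K+J^2)u\rangle,$$

with equality only for multiples of compactons.

At large $J$ the compacton wins by a very small margin. For the tip-centered state

$$(c_{-1},b_0,c_0,b_1,c_1)=(-1/J,\,1,\,-J,\,1,\,-1/J), \tag{23}$$

Eq. (12) gives $\mathcal F=4s-2-4\kappa$. Rescaled to power $P_c$, this state has $H-H_c\sim2/J^2$, whereas $|H_c|\sim J^4/2$.

### B. Stability threshold for focusing nonlinearity

Let $\gamma=1$ and $1<s<2$. Then

$$\nu_t=-y,\qquad \nu_l=-sy,\qquad \eta_{l,t}=2\nu_{l,t},\qquad \lambda=\frac{2-s^2}{s-1}.$$

Thus $\lambda\le-1$ exactly when $s\ge\varphi=(1+\sqrt5)/2$, which we assume first.

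Let $\mathcal A$ be the subspace on which all $q_j$ vanish. Its orthogonal complement consists of the states $b_j=z_{j-1}+z_j$, $c_j=Jz_j$. For these, (2) equals $\sum|b_j+b_{j+1}|^2+2(s-1)\sum|b_j|^2\ge0$. Equation (2) also gives $K\ge-2$. Together with (4), this yields the following bounds on quadratic forms:

1. $L_+\ge L_-\ge-1$ everywhere.
2. $L_-\ge1$ on $\mathcal A^\perp$.
3. $L_-\le0$ on $\mathcal A$, with equality only for multiples of $a$.
4. $L_+\le0$ on $\mathcal A\cap a^\perp$.

For the last bound, note that on $\mathcal A$ the form $L_+$ is at most (6) with $\chi$ replaced by $\nu_l$. Its values on $(1,0,-1)$ and $(J,2,J)$ are $-2y(s^2-2)$ and $-2sy[(s+2)^2-6]$, both negative.

Let $\mathcal S$ equal $-1$ on $\mathcal A$ and $+1$ on $\mathcal A^\perp$. For $0<e<1$, bounds 2 and 3 give

$$\operatorname{Re}\langle\mathcal Sv,(L_--e)v\rangle\ge\min(e,1-e)\|v\|^2.$$

The spectrum of $L_-$ therefore lies in $[-1,0]\cup[1,\infty)$, and

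$$\mathcal P\equiv L_-L_+L_--L_-\ge L_-^3-L_-\ge0.$$

We use this positivity as in the theory of definitizable operators [9]. Suppose that $g\xi=-L_-\zeta$ and $g\zeta=L_+\xi$ with $\operatorname{Re}g\ne0$. Then $\mathcal P\zeta=-(g^2+1)L_-\zeta$.

If $g^2$ is not real, the real numbers $\langle\zeta,\mathcal P\zeta\rangle$ and $\langle\zeta,L_-\zeta\rangle$ must both vanish. Hence $\mathcal P\zeta=0$, and so $L_-\zeta=0$.

If $g$ is real, then $\xi\perp a$ and

$$\operatorname{Re}\langle\mathcal S\xi,L_+\xi\rangle+\operatorname{Re}\langle\mathcal S\zeta,L_-\zeta\rangle=0.$$

Both terms are nonnegative by bounds 1–4. The second vanishes only if $\zeta$ is a multiple of $a$, so again $L_-\zeta=0$.

In both cases $\xi=\zeta=0$. The linearization is a finite-rank perturbation of a bounded skew-adjoint operator, so any spectrum off the imaginary axis would consist of eigenvalues. This proves spectral stability for $\varphi\le s<2$.

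To show that $\varphi$ cannot be lowered, take $s$ near $\varphi$ and a ring of $2n+2$ triangles. For perturbations proportional to $e^{i\Omega t}$, the combinations $\psi^\pm=\xi\pm i\zeta$ obey

$$(K+2a^2)\psi^\pm+a^2\psi^\mp=E_\pm\psi^\pm,\qquad E_\pm=\lambda\pm\Omega.$$

Odd perturbations have $b_0=b_{n+1}=0$. For $1\le j\le n$ we take $b_j\propto(-1)^j\sin[(n+1-j)\vartheta]$, where $2-2\cos\vartheta=E(E+2)/(E+s)$. The equations at $b_1$ and $c_0$ then reduce to

$$G(E_+)G(E_-)=y^2,\qquad
G(E)=E-2y+\frac{s}{1+(1+s/E)(\cos\vartheta-1+\sin\vartheta\cot n\vartheta)}. \tag{24}$$

Let $E_1\sim s\pi^2/(8n^2)$ be the root near 0 for $\vartheta=\pi/(2n)$. Let $E_2$ be the root near $-2$ for $\vartheta=\pi/n$, so that $E_2+2\sim(2-s)\pi^2/(2n^2)$. Set $E_+=E_1+z/n^3$ and $E_-=E_2+z'/n^3$. As $n\to\infty$ and $s\to\varphi$, expanding the cotangent gives

$$G(E_+)\to-2y-\frac{\pi^2s^2}{8z},\qquad
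G(E_-)\to-(2y+2-s)-\frac{sk_*}{z'+k_*},$$

where $k_*=\pi^2(2-s)^2/2$. The convergence is locally uniform for nonreal $z,z'$. The limit of (24) can be rearranged as

$$(z-z_0)(z'-z_0')=C^2,\qquad C^2=\frac{\pi^2s^3k_*y^2}{8\,[2y(2y+2-s)-y^2]^2}>0,$$

with real constants $z_0,z_0'$.

For large $n$, the intermediate value theorem gives $s_n<\varphi$, with $s_n\to\varphi$, at which $2\lambda=E_1+E_2+(z_0+z_0')/n^3$. The constraint $E_++E_-=2\lambda$ then reads $z'-z_0'=-(z-z_0)$, and the limiting roots are $z=z_0\pm iC$. By Hurwitz's theorem, (24) has nonreal roots for all large $n$. Their growth rate is asymptotic to $C/n^3$.

We conclude that *the focusing compacton is spectrally stable on every ring and on the infinite chain for $\sqrt\varphi\le J<\sqrt2$, and that unstable rings exist for $J$ arbitrarily close to $\sqrt\varphi$ from below.*

The threshold is $J=1.2720\ldots$, at power $\sqrt5$. This accounts for the numerical values $1.27$ and $2.3$ of Ref. [4]. The instabilities constructed here weaken as the ring grows, like the finite-size instabilities known for other lattice modes [10].

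## IV. Power-law and saturable nonlinearities

We now apply (7) to the infinite chain with $\gamma<0$. For $f(x)=x^\sigma$,

$$\nu_t=\frac{s-2}{s^\sigma-1},\qquad \nu_l=s^\sigma\nu_t,\qquad \eta_{l,t}=2\sigma\nu_{l,t},$$

so the criterion is explicit in $J$ and $\sigma$. For $s<1$, the bound $1-s^\sigma\le\sigma\ln(1/s)$ gives $\eta_t/s\ge2(2-s)/[s\ln(1/s)]>1>\chi$. Hence *all power-law compactons with $J<1$ are linearly unstable.*

For $f(x)=x/(1+x)$, let $x=A^2/s$ be the tip intensity and put $\varrho=(1+sx)/(1+x)$. Condition (3) becomes $|\gamma|x=y(1+x)(1+sx)$. Its two roots have product $1/s$, so for $s>2$ the low-power branch is $x\le1/J$, or equivalently $\varrho\le J$. We find

$$\nu_l=ys(1+x),\qquad \eta_t=2y\varrho,\qquad \eta_l=2ys/\varrho.$$

For $s<1$ we have $y>2$ and $\varrho>s$, so $\eta_t/s>4>\chi$.

For $s>2$ we have $1<\varrho<s$, and $X>\nu_l$ gives $ys/\chi<s-\varrho/(s-1)$. Thus (7) holds whenever

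$$2\varrho\left(s-\frac{\varrho}{s-1}\right)\le s^2
\qquad\text{and}\qquad
2s\left(\varrho+\frac2\varrho\right)\le(s+2)^2. \tag{25}$$

The left side of the first condition never exceeds $s^2(s-1)/2$, so that condition always holds for $s\le3$. For $s\ge3$ this left side increases on $\varrho\le J$, and at $\varrho=J$ the condition reduces to $(J^2-J-1)^2+1\ge0$. The left side of the second condition is convex in $\varrho$. That condition holds at $\varrho=1$ and $\varrho=J$, and also at $\varrho=s$ if $s\le4$.

Therefore, *for any strength of defocusing saturable nonlinearity, the entire low-power branch with $J>\sqrt2$ is orbitally stable, and so is the high-power branch for $\sqrt2<J\le\sqrt3$. Both branches with $J<1$ are linearly unstable.*

On the rest of the high-power branch one evaluates (7) directly. For example, Ref. [4] reports restabilization at $P\simeq25.36$ for $\gamma=-10$. There (3) gives $s\simeq3.047$, and the two sides of (7) are approximately $0.910$ and $0.909$.

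## V. Alternating on-site energies

Following Ref. [4], we add $\Delta\sum|c_j|^2$ to the defocusing cubic energy and call the result $H_\Delta$. Let $s>2$ and $\Delta<\mu$, and put $\omega=1-\Delta/\mu$. The compacton is now $\sqrt\omega\,a$. For any $v$ of power $P_c$, Eq. (2) gives

$$H_\Delta(\sqrt\omega\,v)-H_\Delta(\sqrt\omega\,a)=\omega^2\left[H(v)-H_c\right]+\omega(1-\omega)\sum_j|q_j(v)|^2. \tag{26}$$

The last term is nonnegative when $\Delta\ge0$. Hence *the bound (22), with its consequences, extends to all $0\le\Delta<J^2-2$.*

For fixed $\Delta<0$, take $v$ to be the state (23) rescaled to power $P_c$. As $J\to\infty$, the two terms on the right of (26) behave as $2/J^2$ and $\Delta J^2$, so their sum becomes negative. Thus *any negative tip energy, however small, destroys the ground-state property at sufficiently large $J$.*

## VI. Conclusions

We have proved that the defocusing cubic compacton of the sawtooth lattice is the ground state at its power along the whole branch $J>\sqrt2$, unique up to symmetries. The bound (22) controls perturbations of any size at that power, on rings and on the infinite chain. For other defocusing nonlinearities, the closed formula (7) decides stability except in the case of equality. For focusing cubic nonlinearity, the numerically observed threshold is explained by the exact value $J^2=(1+\sqrt5)/2$.

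Our focusing result concerns spectral stability only, and we have not determined whether the infinite chain remains stable somewhat below this threshold. We also leave open whether power-law or saturable compactons are global minimizers.
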